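\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{conjecture}{Conjecture}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{generictheorem}{Main Theorem, generic form}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\CR}{\operatorname{CR}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\hL}{\widehat\Lambda}

\title{Singular hyperbolicity or homoclinic tangencies\\
in dimension three: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Crovisier and Yang proved that every vector field on a closed three-manifold is a
$C^1$ limit of robustly singular hyperbolic vector fields or of vector fields with
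a homoclinic tangency. We give a short proof. Their theory of dominated local
fibered flows is replaced by a volume estimate along a single orbit, which uses
the wandering points next to the strong stable manifold of a singularity.
\end{abstract}

\section{Introduction}

Two phenomena are known to obstruct hyperbolicity for flows in dimension three.
Homoclinic tangencies already occur for surface diffeomorphisms. Lorenz attractors
are specific to flows, and are described by the singular hyperbolicity of Morales,
Pacifico and Pujals~\cite{MPP}. Palis predicted that there is no other obstruction.

\begin{conjecture}[Palis \cite{Pal}]
In dimension three, the vector fields that are singular hyperbolic or have a
homoclinic tangency are dense.
\end{conjecture}

In the $C^1$ topology, the analogous dichotomy for surface diffeomorphisms is due
to Pujals and Sambarino~\cite{PS}, who built on Ma\~n\'e's work in dimension
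one~\cite{Man}. Arroyo and Rodriguez Hertz~\cite{ARH} extended it to flows without
singularities. Gan and Yang~\cite{GY} reduced the singular case to one question:
does a dominated splitting of the linear Poincar\'e flow give one of the tangent
flow? Crovisier and Yang answered it, and so proved the $C^1$ conjecture. Their
result is announced in~\cite{CY15} and proved in~\cite{CY17}. (A dichotomy of the
same kind for the non-wandering set is stated in the preprint~\cite{ARS}, which we
do not use.)

The proof in~\cite{CY17} rebuilds the whole Pujals--Sambarino theory for local
fibered flows. It involves a compactification of the non-linear Poincar\'e flow,
identifications between fibers, topological hyperbolicity, Markovian boxes and
induced hyperbolic returns. We start from the same earlier results, those
of~\cite{ARH} and~\cite{GY}, and need none of these constructions.

Here is the idea. One has to show that a certain line bundle $E$ has a negative
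exponent for each ergodic measure. By~\cite{ARH}, only measures whose support
contains a singularity $\sigma$ matter. There is a wandering open set $V$ next to
the strong stable manifold of $\sigma$. An orbit that comes close to $\sigma$ is
accompanied by orbits from $V$, and this allows us to bound its derivative along
$E$ by the volumes of the iterates of $V$. These volumes are summable, hence so are
the derivatives, and the exponent is negative.

\section{Precise statements}

Throughout, $M$ is a closed Riemannian three-manifold, $X$ is a $C^1$ vector field
on $M$, $\varphi_t$ is its flow and $\Sing(X)$ is its set of zeros. The other
points are \emph{regular}.

Write $x\sim y$ if for every $\varepsilon>0$ one can go from $x$ to $y$, and back,
by orbit segments of duration in $[1,2]$ separated by jumps smaller than
$\varepsilon$. The \emph{chain recurrent set} is $\CR(X)=\{x:x\sim x\}$. Its
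equivalence classes are the \emph{chain recurrence classes}, or simply
\emph{classes}. A class is \emph{trivial} if it is a singularity or a periodic
orbit. Both $\CR(X)$ and the class of a point vary upper semi-continuously. A point
outside $\CR(X)$ has a \emph{wandering} open neighborhood $V$, meaning that
$\varphi_t(V)\cap V=\emptyset$ for $|t|$ large.

An invariant splitting $E\oplus F$ of a linear flow $A_t$ into non-zero subbundles
is \emph{dominated} if, for some $C,\lambda>0$,
\[
\|A_tu\|\le Ce^{-\lambda t}\|A_tv\|
\quad\text{for all $t\geq0$ and all unit vectors $u\in E_x$, $v\in F_x$.}
\]
We use the standard properties of such splittings. They are unique once the
dimensions are given, they are continuous, they extend to the closure, and they
persist on nearby invariant sets of nearby systems.

A compact invariant set is \emph{hyperbolic} if the tangent flow $D\varphi_t$
preserves a continuous splitting $E^s\oplus\RR X\oplus E^u$ over it, with $E^s$
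uniformly contracted and $E^u$ uniformly expanded. An \emph{attractor} is a
transitive compact invariant set that equals $\bigcap_{t\ge0}\varphi_t(U)$ for some
trapping neighborhood $U$. It is \emph{singular hyperbolic} if $D\varphi_t$ has a
dominated splitting $E^{ss}\oplus E^{cu}$ over it, contracts $E^{ss}$ uniformly and
expands area uniformly in $E^{cu}$. A \emph{singular hyperbolic repeller} is such
an attractor for $-X$.

The field $X$ is \emph{singular hyperbolic} if $\CR(X)$ is a finite disjoint union
of hyperbolic sets and singular hyperbolic attractors and repellers. It is
\emph{robustly} so if this holds on a $C^1$ neighborhood of $X$. A \emph{homoclinic
tangency} is a non-transverse intersection between the stable and unstable
manifolds of a hyperbolic regular periodic orbit. We say that $X$ is \emph{far from
tangencies} if no field in some $C^1$ neighborhood of $X$ has one.

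\begin{maintheorem}[Crovisier--Yang]
Every $C^1$ vector field on $M$ is a $C^1$ limit of robustly singular hyperbolic
vector fields or of vector fields with a homoclinic tangency.
\end{maintheorem}

As in~\cite{CY15}, we prove a statement about \emph{generic} fields, that is,
fields in a dense $G_\delta$ set for the $C^1$ topology.

\begin{generictheorem}
If $X$ is generic and far from tangencies, each of its classes is a hyperbolic set,
a singular hyperbolic attractor or a singular hyperbolic repeller.
\end{generictheorem}

\begin{proof}[The generic form implies the Main Theorem]
It is enough to show that such an $X$ is robustly singular hyperbolic. Attractors
and repellers are open in $\CR(X)$, and so are hyperbolic classes, by the shadowing
lemma. Hence there are finitely many classes $C_i$. Give them small disjoint
neighborhoods $U_i$. For $Y$ close to $X$, the set $\CR(Y)$ is the union of the
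compact invariant sets $\CR(Y)\cap U_i$. If $C_i$ is hyperbolic, so is
$\CR(Y)\cap U_i$.

If $C_i$ is a singular hyperbolic attractor, the maximal invariant set of $Y$ in
$U_i$ is attracting and has a singular hyperbolic splitting. For $X$ in an open and
dense set, this maximal invariant set is also transitive for all $Y$ close to $X$,
by~\cite[Theorem~A]{CY21}. (That theorem takes singular hyperbolicity as a
hypothesis, and we use it only here.) The set is then a singular hyperbolic
attractor, equal to $\CR(Y)\cap U_i$. For repellers, reverse time.
\end{proof}

\section{From the linear Poincar\'e flow to the tangent flow}

The tangent flow acts on the compact manifold $PM$ of lines tangent to $M$. For
$\ell\in PM$ put $\cN_\ell=\ell^\perp$, and let
$\psi_t\colon\cN_\ell\to\cN_{D\varphi_t(\ell)}$ be $D\varphi_t$ followed by the
orthogonal projection. This is the action of $D\varphi_t$ on $TM/\ell$, so its
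domination does not depend on the metric. We identify a regular point $x$ with the
line $\RR X(x)$. Over the regular points, $\psi_t$ is the \emph{linear Poincar\'e
flow}. Its extension to $PM$ comes from~\cite{LGW}.

Call a compact invariant set $\Lambda$ \emph{admissible} if:
\begin{itemize}
\item $\psi_t$ has a dominated splitting over $\Lambda\setminus\Sing(X)$;
\item each singularity $\sigma\in\Lambda$ has real eigenvalues
$\lambda_1<\lambda_2<0<\lambda_3$, and its strong stable curve $W^{ss}(\sigma)$,
associated with $\lambda_1$, meets $\Lambda$ only at $\sigma$.
\end{itemize}

We quote the following results, all of which precede~\cite{CY15}.
\begin{enumerate}
\item[(A)] \cite[Theorem B]{ARH}. Let $X$ be $C^2$ and let $K$ be a compact
invariant set without singularities, over which $\psi_t$ has a dominated splitting.
If all periodic orbits in $K$ are hyperbolic saddles, then $K$ is the union of a
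hyperbolic set and finitely many normally hyperbolic invariant tori with irrational
flow.

\item[(B)] A consequence of (A), see \cite[Lemma 3.1]{BGY}. For generic $X$, a
class without singularities over which $\psi_t$ has a dominated splitting is
hyperbolic.

\item[(C)] \cite{GY}. For generic $X$ far from tangencies, each non-trivial class
is admissible for $X$ or for $-X$.

\item[(D)] \cite[Theorem C]{GY}. For generic $X$, if a non-trivial class contains a
singularity and $D\varphi_t$ has a dominated splitting over it, then it is a
singular hyperbolic attractor or repeller.
\end{enumerate}

The problem is to pass from (C) to (D). The next theorem does this. It has stronger
hypotheses than the corresponding theorem of~\cite{CY15}, but they hold densely,
which is all that the Main Theorem requires.

\begin{theorem}[Domination of the tangent flow]\label{t.domination}
Let $X$ be a $C^\infty$ vector field whose periodic orbits are hyperbolic. Let
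$\Lambda$ be an admissible class that contains a singularity, and assume that $X$
is $C^\infty$-linearizable near each singularity in $\Lambda$. Then $D\varphi_t$
has a dominated splitting over $\Lambda$ whose first bundle is one-dimensional.
\end{theorem}

To apply it we need to know that admissibility survives perturbation. At a
singularity $\sigma$ of an admissible set $\Lambda$, let $E^{ss}_\sigma$ be the
eigenline of $\lambda_1$ and let $E^{cu}_\sigma$ be the sum of the other two
eigenlines. Let $\hL\subset PM$ consist of the regular points of $\Lambda$ and of
all the lines in the planes $E^{cu}_\sigma$. The following lemma uses a standard
argument from~\cite{LGW}.

\begin{lemma}\label{l.robust}
If $\Lambda$ is admissible for $X$, then $\hL$ is compact and invariant, and
$\psi_t$ has a dominated splitting $\cN=E\oplus F$ over $\hL$. Moreover $\Lambda$
has a neighborhood $U$ such that, for every $Y$ that is $C^1$-close to $X$, every
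compact $Y$-invariant subset of $U$ is admissible for $Y$.
\end{lemma}

\begin{proof}
Let $X_n\to X$, and let $\Lambda_n$ be compact $X_n$-invariant sets that accumulate
only on $\Lambda$. Suppose that regular points $y_n\in\Lambda_n$ tend to a
singularity $\sigma$ and that $\RR X_n(y_n)\to\ell$. We claim that
$\ell\subset E^{cu}_\sigma$.

Use coordinates in which $DX(\sigma)$ is diagonal, translated for each $n$ so that
the continuation of $\sigma$ is the origin. Then $X_n(x)=DX(\sigma)x+o(\|x\|)$ as
$x\to0$ and $n\to\infty$. If the claim fails, then for some $\kappa>0$ and all
large $n$ the point $y_n$ lies in the cone $|x_1|\ge\kappa\|(x_2,x_3)\|$. Fix
$\lambda\in(\lambda_1,\lambda_2)$. In a small ball $B$ and for $n$ large, the
backward flow of $X_n$ preserves this cone, and
$\frac{d}{dt}\log|x_1|\le\lambda$ in the cone. So the backward orbit of $y_n$
reaches $\partial B$ inside the cone, after a time that tends to infinity. A limit
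of these exit points belongs to $\Lambda\cap\partial B$, and its forward orbit
stays in $B$ and in the cone. That orbit is at distance $O(e^{\lambda t})$ from
$\sigma$, so it lies in $W^{ss}(\sigma)$. This contradicts admissibility and proves
the claim.

With $X_n=X$ and $\Lambda_n=\Lambda$, the claim shows that $\hL$ is compact. The
dominated splitting over the regular points extends to their closure in $PM$. Over
the lines $\ell\subset E^{cu}_\sigma$, the splitting
$E^{ss}_\sigma\oplus(E^{cu}_\sigma/\ell)$ is dominated because
$\lambda_1<\lambda_2$. By uniqueness the two splittings agree where both are
defined, so they give one over $\hL$.

For $U$ small and $Y$ close to $X$, the claim shows that the lines $\RR Y(y)$, with
$y$ a regular point of a compact $Y$-invariant subset of $U$, lie in any prescribed
neighborhood of $\hL$. So the domination persists. The singularities of $Y$ in $U$
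are continuations of those in $\Lambda$, and their eigenvalues satisfy the same
inequalities. Finally, choose $U$ so that each branch of each $W^{ss}(\sigma)$ has
a point outside $\overline U$. This remains true for $Y$. Since a branch is a
single orbit, it cannot meet an invariant subset of $U$.
\end{proof}

\begin{proof}[Theorem \ref{t.domination} implies the generic form]
Fix a countable basis of $M$ consisting of balls. For a ball $B$ in this basis, let
$\cD_B$ be the set of fields for which the class of every singularity in
$\overline B$ satisfies the conclusion of Theorem~\ref{t.domination}. This set is
open, by the semi-continuity of classes and the persistence of domination. Its
boundary is therefore nowhere dense. So for generic $X$, neither $X$ nor $-X$
belongs to the boundary of any $\cD_B$.

Let $X$ be generic and far from tangencies. Its trivial classes are hyperbolic by
the Kupka--Smale theorem. Its other classes without singularities are hyperbolic by
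(B) and (C). Consider a non-trivial class that contains a singularity $\sigma$. By
(C), after reversing time if necessary, it is admissible. Choose $B\ni\sigma$ such
that $\overline B$ contains no other singularity. For $Y$ close to $X$, the only
singularity in $\overline B$ is the continuation of $\sigma$, and its class is
admissible by Lemma~\ref{l.robust}.

The $C^\infty$ fields with hyperbolic periodic orbits and hyperbolic non-resonant
singularities are dense. By Sternberg's theorem~\cite{Ste}, they are
$C^\infty$-linearizable near their singularities. Those close to $X$ belong to
$\cD_B$, by Theorem~\ref{t.domination}. Thus $X\in\overline{\cD_B}$, hence
$X\in\cD_B$, and (D) applies.
\end{proof}

\section{Uniform contraction for the rescaled flow}

From now on $X$ and $\Lambda$ are as in Theorem~\ref{t.domination}. Near each
singularity of $\Lambda$, fix coordinates in which
$X=(\lambda_1x_1,\lambda_2x_2,\lambda_3x_3)$, and take the metric to be Euclidean
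in them. For $\ell\in\hL$ and $n\ge0$, consider the rescaled derivatives
\[
a_n(\ell)=\frac{\|\psi_n|_{E_\ell}\|}{\|D\varphi_n|_\ell\|},\qquad
b_n(\ell)=\frac{\|\psi_n|_{F_\ell}\|}{\|D\varphi_n|_\ell\|}.
\]
They are the products of the continuous functions $\alpha=a_1$ and $\beta=b_1$
along orbits of the time-one map. Above a singularity,
$\alpha\le e^{\lambda_1-\lambda_2}$. So after multiplying $X$ by a large constant,
we have
\begin{equation}\label{e.setup}
16\alpha\le\beta\ \text{ on }\hL,\qquad
\alpha<\tfrac12\ \text{ on the part of $\hL$ above $O$},
\end{equation}
where $O$ is a union of small open balls centered at the singularities of
$\Lambda$.

\begin{theorem}[Uniform contraction]\label{t.contraction}
There are $C>0$ and $\theta\in(\frac1{16},1)$ such that $a_n\le C\theta^n$ on $\hL$
for all $n\ge0$.
\end{theorem}

The reduction of Theorem~\ref{t.domination} to this statement is the one used
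in~\cite{CY15}. It is linear algebra.

\begin{proof}[Theorem \ref{t.contraction} implies Theorem \ref{t.domination}]
Pull $TM$ back to $\hL$ and put $A_n=D\varphi_n/\|D\varphi_n|_\ell\|$. The plane
field $G=\ell\oplus F$ is invariant, and $A_n$ acts on $TM/G\simeq E$ with norm
$a_n$. On $G$ it is triangular. Its diagonal entries have moduli $1$ and $b_n$, and
its other entry is $O(b_0+\dots+b_{n-1})$. For $0\le k\le n$ we have
$a_nb_k/b_n\le16^{k-n}a_k\le C\theta^n$. Hence
\[
a_n\,\|(A_n|_G)^{-1}\|=O(n\theta^n).
\]
For large $n$, pulling back graphs by $A_n$ is therefore a contraction of the space
of continuous sections of $\operatorname{Hom}(E,G)$. Its fixed point is a line
field $E^{ss}$ transverse to $G$, which by uniqueness is invariant under the flow.
The norm of $A_n|_{E^{ss}}$ is comparable to $a_n$, so $E^{ss}\oplus G$ is
dominated. Above a singularity $\sigma$ this splitting must be
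$E^{ss}_\sigma\oplus E^{cu}_\sigma$. Hence it descends to $\Lambda$.
\end{proof}

It remains to prove Theorem~\ref{t.contraction}.

\subsection{An area estimate along one orbit}

We use the rescaled sections of Liao~\cite{Lia} and Gan--Yang~\cite{GY}. For a
regular point $z\in\Lambda$, write $z_k=\varphi_k(z)$. Choose unit vectors
$e_z\in E_z$ and $e'_z\in F_z$, transport their orientations along the forward
orbit by $\psi_t$, and set
\[
\chi_z(u,v)=\exp_z\big(\|X(z)\|\,(ue_z+ve'_z)\big).
\]
Let $|\cdot|$ be the maximum norm on $\RR^2$. There are $r\in(0,\frac12)$ and
$L>1$, independent of $z$, such that $L^{-1}\le\alpha\le\beta\le L$ and the
following hold.
\begin{enumerate}
\item[(S1)] The map $(w,s)\mapsto\varphi_s(\chi_z(w))$ embeds $[-r,r]^3$ in $M$,
with Jacobian at least $\|X(z)\|^3/L$.
\item[(S2)] The holonomy of the flow gives an embedding
$f_z\colon[-r,r]^2\to\RR^2$ and a time $\tau_z(w)$ such that
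$\varphi_{\tau_z(w)}(\chi_z(w))=\chi_{z_1}(f_z(w))$ and
\[
f_z(0)=0,\quad Df_z(0)=\operatorname{diag}(\alpha(z),\beta(z)),\quad
\|D^2f_z\|\le L,\quad|\tau_z(w)-1|\le L|w|.
\]
\end{enumerate}
Indeed, the implicit function theorem gives uniform bounds when $z$ ranges over a
compact set of regular points of $M$ and the frames have angle bounded below. Near
a singularity, homotheties commute with the flow and with the construction of
$\chi_z$. This reduces all points close to the singularity to points of one fixed
sphere.

Fix $\varepsilon>0$, small in terms of $r$ and $L$ only. In particular we require
$9\varepsilon<r$, $9L\varepsilon<\frac12$ and $e^{9L^2\varepsilon}\le2$. Given $z$,
write $a_k=a_k(z)$, $b_k=b_k(z)$ and
\[
s_n=a_0+\dots+a_n,\qquad s_{-1}=0.
\]
Call $n\ge0$ a \emph{record} of $z$ if $2^ka_k\le2^na_n$ for all $0\le k\le n$.
Note that $0$ is a record. If $n$ is the last record not exceeding $k$, then
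$a_k\le2^{n-k}a_n$. Hence
\begin{equation}\label{e.records}
s_N\le2\sum_{n\le N,\ n\text{ a record}}a_n .
\end{equation}

For $w\in\RR^2$ put $w_0=w$ and $w_{k+1}=f_{z_k}(w_k)$, as long as this is defined.
For a compact interval $J$, let
\[
R_n(z,J)=\{w\in J\times\RR:\ |w_0|+\dots+|w_n|\le9\varepsilon\}.
\]
The next lemma combines the graph transform with the distortion argument of Denjoy
and Schwartz~\cite{Sch}. Records play the part of Pliss times. The idea of
controlling lengths along $E$ by areas at such times comes from~\cite{PS}.

\begin{lemma}\label{l.area}
Let $n$ be a record of $z$, let $0<\rho\le\varepsilon/s_n$ and let
$J\subset[-\rho,\rho]$ be a compact interval. Then the set
$\{w_n:w\in R_n(z,J)\}$ has area at least $\frac12\varepsilon|J|\,a_n$.
\end{lemma}

\begin{proof}
Write $f_k,\alpha_k,\beta_k$ for $f_{z_k},\alpha(z_k),\beta(z_k)$. For
$0\le k\le n$ set
\[
h_k=\rho a_k+\varepsilon\,4^{k-n}a_k/a_n .
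\]
The second term is at most $\varepsilon2^{k-n}$, since $n$ is a record. Thus
\[
h_0+\dots+h_n\le3\varepsilon,\qquad h_n\ge\varepsilon,\qquad
h_{k+1}\le4\alpha_kh_k\le\beta_kh_k/4 .
\]
Fix $u\in J$. Starting from $g_0\equiv u$, we construct $C^1$ graphs
$\Gamma_k=\{(g_k(v),v):|v|\le h_k\}$, for $0\le k\le n$, such that
$\Gamma_{k+1}\subset f_k(\Gamma_k)$ and
\begin{equation}\label{e.graph}
|g_k'|\le1,\qquad d_k:=|g_k(0)|\le\rho a_k\exp(4L^2\rho s_{k-1}).
\end{equation}
Note that \eqref{e.graph} gives $d_k\le2\rho a_k\le2h_k$, so that
$|w|\le3h_k\le9\varepsilon$ on $\Gamma_k$.

Suppose that $\Gamma_k$ is constructed and $k<n$. On $\Gamma_k$ we have
$\|Df_k-Df_k(0)\|\le9L\varepsilon\le\alpha_k$. So the image of a tangent vector
$(g_k',1)$ has first coordinate at most $2\alpha_k$ in modulus, and second
coordinate at least $\beta_k/2$. Hence $f_k(\Gamma_k)$ is a graph over the second
coordinate, with slope at most $1$. It passes through the point
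\[
f_k(g_k(0),0)=(\alpha_kg_k(0)+\xi,\ \eta),\qquad\text{where }\
|\xi|,|\eta|\le Ld_k^2\le4Lh_k^2\le\beta_kh_k/4 .
\]
Its domain contains $[\eta-\beta_kh_k/2,\ \eta+\beta_kh_k/2]$, and therefore
$[-h_{k+1},h_{k+1}]$. Let $\Gamma_{k+1}$ be its restriction to the latter interval.
Then
\[
d_{k+1}\le\alpha_kd_k+2Ld_k^2\le\alpha_kd_k\,(1+4L^2\rho a_k),
\]
which gives \eqref{e.graph} for $k+1$.

Pulling $\Gamma_n$ back through these graphs gives a segment
$I_u\subset\{u\}\times\RR$. It lies in $R_n(z,J)$, because
$\sum3h_k\le9\varepsilon$. Along $\Gamma_k$, the map $f_k$ stretches the second
coordinate by at most $\beta_k(1+3L^2h_k)$. The product of these factors is at most
$2b_n$, so $|I_u|\ge2h_n/(2b_n)\ge\varepsilon/b_n$. By Fubini's theorem, the
compact set $R_n(z,J)$ has area at least $\varepsilon|J|/b_n$.

On this set $\det Df_k(w_k)\ge\alpha_k\beta_k(1-C_L|w_k|)$, where $C_L$ depends
only on $L$. So the injective map $w\mapsto w_n$ has Jacobian at least
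$a_nb_n(1-9C_L\varepsilon)\ge a_nb_n/2$. Multiplying the last two bounds proves the
lemma.
\end{proof}

\subsection{Summability near the stable manifold of a singularity}

The following proposition is the main new step.

\begin{proposition}\label{p.sum}
Let $\sigma\in\Lambda$ be a singularity and let $p\in\Lambda\cap W^s(\sigma)$ be
regular. For some integer $j\ge0$, the point $\varphi_j(p)$ has a neighborhood $W$
in $\Lambda\setminus\Sing(X)$ such that
\[
\sum_{k\ge0}a_k(z)\le4\qquad\text{for all }z\in W.
\]
\end{proposition}

\begin{proof}
Put $\rho=\varepsilon/(4+4L)$. We may replace $p$ by any of its forward iterates.
So we assume that $p$ lies in $O$, very close to $\sigma$, and in the local stable
plane $\Pi=\{x_3=0\}$. Its coordinate $x_2$ is not zero, because
$W^{ss}(\sigma)\cap\Lambda=\{\sigma\}$.

\smallskip\noindent\emph{Step 1: a wandering segment in the section at $p$.}
A chain recurrent point of $W^s(\sigma)$ belongs to the class of $\sigma$, which is
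$\Lambda$. So the points $(x_1,0,0)$ with $x_1\ne0$ are not chain recurrent. Since
$\CR(X)$ is closed, there is a point $q\in\Pi\setminus\CR(X)$ whose coordinate
$x_2$ has the same sign as that of $p$. The forward orbits of $p$ and $q$ are two
curves of the form $x_1=c\,|x_2|^{\lambda_1/\lambda_2}$, tangent at $\sigma$ to the
same half of the $x_2$-axis. Hence the normal line in $\Pi$ to the first curve at
$\varphi_j(p)$ meets the second curve at a distance $o(\|X(\varphi_j(p))\|)$ from
$\varphi_j(p)$, as $j\to\infty$.

This normal line has direction $E$. Indeed $\psi_t$ contracts it and expands the
$x_3$-direction, whereas by domination a vector outside $E$ grows at the maximal
rate. After replacing $p$ by $\varphi_j(p)$ with $j$ large, we thus have
$\chi_p(u,0)\notin\CR(X)$ for some $|u|<\rho$. Choose a wandering open set $V$ and
a compact interval $J\subset[-\rho,\rho]$ of positive length such that
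\[
\chi_p(J\times\{0\})\subset V.
\]
Put $V_n=\varphi_{[n-1,n+1]}(V)$. Since $V$ is wandering, the number of sets $V_n$
that contain a given point is uniformly bounded. Therefore
\begin{equation}\label{e.volume}
\sum_{n\ge0}\vol(V_n)<\infty .
\end{equation}

\smallskip\noindent\emph{Step 2: orbits that follow $z$ for a long time start in
$V$.}
Choose the frames $(e_z,e'_z)$ continuously near $p$. We claim that there are
$m\ge1$ and a neighborhood $W$ of $p$ in $\Lambda\setminus\Sing(X)$ such that
\begin{equation}\label{e.inV}
\chi_z(R_n(z,J))\subset V\qquad\text{for all $z\in W$ and $n\ge m$.}
\end{equation}
Otherwise, let $z\to p$ and $n\to\infty$ along counterexamples. In the limit we get
$w\in J\times\RR$ with $\chi_p(w)\notin V$, whose iterates along the orbit of $p$
satisfy $|w_k|\le9\varepsilon$ for all $k$. As $p$ is very close to $\sigma$, the
forward orbit of $\chi_p(w)$ never leaves the linearizing chart. So
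$\chi_p(w)\in\Pi$. Since $E_p$ is tangent to $\Pi$ and $F_p$ is not, we get
$w\in J\times\{0\}$, a contradiction.

\smallskip\noindent\emph{Step 3: volume bounds the derivative.}
Let $z\in W$, and let $n\ge m$ be a record of $z$ with $s_n\le4+4L$. Consider
\[
Q=\{\varphi_s(\chi_{z_n}(w_n)):\ w\in R_n(z,J),\ |s|\le r\}.
\]
By (S2), the travel time from $\chi_z(w)$ to $\chi_{z_n}(w_n)$ differs from $n$ by
at most $9L\varepsilon<\frac12$. So $Q\subset V_n$, by \eqref{e.inV}.

Since $n$ is a record, $\alpha(z_{n-1})=a_n/a_{n-1}\ge\frac12$, and
\eqref{e.setup} gives $z_{n-1}\notin O$. Thus $\|X(z_n)\|\ge\delta$, where
$\delta>0$ is a lower bound for $\|X\|$ on $\varphi_1(\Lambda\setminus O)$. By (S1)
and Lemma~\ref{l.area}, $\vol(Q)\ge r\delta^3\varepsilon|J|\,a_n/L$. Hence
\begin{equation}\label{e.key}
a_n(z)\le C_0\vol(V_n),\qquad\text{where }\
C_0=\frac{L}{r\delta^3\varepsilon|J|}.
\end{equation}
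The constant $C_0$ does not depend on $z$, $n$, $m$ or $W$.

\smallskip\noindent\emph{Step 4: induction.}
Using \eqref{e.volume}, increase $m$ so that $C_0\sum_{n\ge m}\vol(V_n)\le1$. Then
shrink $W$ so that $z_0,\dots,z_m\in O$ for all $z\in W$. By \eqref{e.setup}, such
a point $z$ has no record in $[1,m]$.

We have $s_0=1$. Suppose that $s_{N-1}\le4$. Then $s_N\le4+4L$, so \eqref{e.key}
holds for every record $n\in[1,N]$. Now \eqref{e.records} gives
\[
s_N\le2\Big(1+C_0\sum_{n\ge m}\vol(V_n)\Big)\le4 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t.contraction}}

The set $\hL$ is compact and $\log\alpha$ is continuous. So it suffices to show
that $\int\log\alpha\,d\mu<0$ for every ergodic probability measure $\mu$ of the
time-one map on $\hL$. If $\mu$ is carried by the lines above the singularities,
this follows from \eqref{e.setup}. Otherwise $\mu$ gives these lines measure zero,
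and we regard it as a $\varphi_1$-ergodic measure on $\Lambda$. There are two
cases.

\smallskip\noindent\emph{The support of $\mu$ contains no singularity.}
Then $K=\varphi_{[0,1]}(\operatorname{supp}\mu)$ is a compact invariant set without
singularities. A periodic sink, a periodic source or a normally hyperbolic
invariant torus is attracting or repelling, so it contains every class that meets
it. Since $\Lambda$ contains a singularity, it meets none of these. By (A), the set
$K$ is hyperbolic. Its stable bundle is nowhere zero, because $K$ contains no
periodic source. By domination, $\psi_t$ then contracts $E$ uniformly over $K$. As
$\|X\|$ is bounded away from $0$ on $K$, the functions $a_n$ decay exponentially
there, and $\int\log\alpha\,d\mu<0$.

\smallskip\noindent\emph{The support of $\mu$ contains a singularity $\sigma$.}
Almost every point is regular and backward recurrent, hence not in $W^u(\sigma)$.
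Take such points of the support tending to $\sigma$, and iterate each one backwards
until it first leaves a fixed small ball around $\sigma$. The resulting points
accumulate on a regular point $p\in W^s(\sigma)\cap\operatorname{supp}\mu$. The set
$W$ given by Proposition~\ref{p.sum} therefore satisfies $\mu(W)>0$.

Put $S(z)=\sum_{k\ge0}a_k(z)$, so that $S(z)=1+\alpha(z)S(z_1)$. Almost every orbit
visits $W$, so $S$ is finite along almost every orbit. For such an orbit,
\[
a_n(z)\le a_n(z)S(z_n)=S(z)\prod_{k=0}^{n-1}\Big(1-\frac1{S(z_k)}\Big).
\]
Each factor lies in $(0,1)$, and is at most $\frac34$ when $z_k\in W$. By
Birkhoff's theorem,
\[
\int\log\alpha\,d\mu\le\mu(W)\log\tfrac34<0 .
\]
This proves Theorem~\ref{t.contraction}, and with it Theorem~\ref{t.domination} and
the Main Theorem.\qed

\end{document}
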